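\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Proposition}[section]
\newtheorem{Thm}[thm]{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathscr X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\lra}{\longrightarrow}

\title{Generators for cartesian comodules and contramodules from linear splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Balodi, Banerjee and Ray that cartesian comodules over a coflat coalgebra representation form a Grothendieck category. We split each structure map as a map of vector spaces, and obtain a small cartesian subobject as the span of an orbit under the resulting linear operators. No transfinite induction, projective objects or accessible categories are used. The index category need not be a poset and the coalgebras need not be semiperfect. The same method proves the companion theorems on cartesian trans-comodules and trans-contramodules.
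\end{abstract}

\medskip
MSC(2020) Subject Classification: 16T15, 18E10

\tableofcontents

\section{Introduction}

Our aim is to construct generators for categories of cartesian comodules and contramodules using only linear algebra. Balodi, Banerjee and Ray \cite{BBR} introduced these categories as coalgebraic analogues of the category of quasi-coherent sheaves. Let $\cC:\X\lra Coalg$ be a functor from a small category to coalgebras over a field $K$. A cartesian cis-comodule $\cM$ over $\cC$ is a family of $\cC_x$-comodules $\cM_x$ with compatible isomorphisms
\begin{equation}\label{intro}
\cM_\alpha:\cM_x\xrightarrow{\ \cong\ }\cM_y\square_{\cC_y}\cC_x\subseteq \cM_y\otimes\cC_x\qquad \alpha\in\X(x,y).
\end{equation}
Suppose that $\X$ is a poset, that $\cC$ is left coflat and that each $\cC_x$ is semiperfect. The result we regard as the main theorem of \cite{BBR}, its Theorem 4.8, says that the category $Com^{cs}_c$-$\cC$ of cartesian cis-comodules is then a Grothendieck category. More precisely, each object is a filtered union of cartesian subobjects of cardinality at most $\kappa'=\sup\{\aleph_0,|K|,|Mor(\X)|,|\cC_x|: x\in Ob(\X)\}$. There are companion results for cartesian trans-comodules and trans-contramodules \cite[Theorems 4.18, 6.11]{BBR}.

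\smallskip
The difficulty lies in finding the small cartesian subobjects. Enlarging a subobject to restore \eqref{intro} at one arrow may destroy it at another. In \cite[Lemmas 4.3--4.7]{BBR}, elements are lifted along maps from projective comodules, a countable chain of enlargements repairs a single arrow, and a transfinite induction over $\mathbb N\times Mor(\X)$ repairs all of them. This method comes from Enochs and Estrada \cite{EE} and Estrada and Virili \cite{EV}. It has also been adapted to entwined modules \cite{Ban} and to monads and comonads \cite{ABKR}.

\smallskip
A second route is through the limit theorems for accessible categories of Ulmer \cite{Ulm} and of Makkai and Par\'e \cite[Theorem 5.1.6]{MP}; see Positselski \cite{Plim} for proofs with explicit cardinals. These theorems need neither a poset nor projective objects, so we do not present the removal of those hypotheses as a new fact. However, they contain the difficulty: the proofs in \cite{Plim} again build chains of approximations and pass to the colimit.

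\smallskip
We observe that over a field no approximation is needed. The injection $\cM_x\lra\cM_y\otimes\cC_x$ in \eqref{intro} has a $K$-linear left inverse. In a basis of $\cC_x$, the injection becomes a family of linear maps $\cM_x\lra\cM_y$, and the left inverse becomes a family of linear maps $\cM_y\lra\cM_x$. \emph{Every family of subspaces stable under these maps is a cartesian subobject.} It therefore suffices to take the span of an orbit (see Proposition \ref{cis}). The left inverses need not be colinear or compatible with each other. This proves the theorem, with the bound $\kappa'$, for any left coflat representation of any small category (see Theorem \ref{main}).

\smallskip
For trans-comodules and trans-contramodules, we split a surjection in place of an injection (see Theorems \ref{maintr} and \ref{maincont}). Since the construction involves no chains of subobjects, the inexactness of filtered colimits of contramodules causes no trouble, and the presentability arguments of \cite[\S 6]{BBR} are not required.

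\smallskip
Two classical ideas lie behind the proof. Taking the coefficients of a coaction in a basis is the usual proof that comodules are locally finite (see \cite[Chapter II]{Sw}). Choosing witnesses in advance and closing under them is the Skolem hull construction, a form of which is used in the proof of Gabber's theorem on quasi-coherent sheaves \cite[Tag 077K]{Stacks}. What we add is that here the witnesses can be chosen to be linear operators, so that the comodule, subobject and cartesian conditions all follow from one stability condition. We take definitions from \cite{BBR}, but use none of its results.

\section{Cartesian comodules over coalgebra representations}

We fix a field $K$, a small category $\X$ and a coalgebra representation, that is, a functor $\cC:\X\lra Coalg$ to the category of $K$-coalgebras. Unadorned tensor products are over $K$. We choose a basis $B_x$ of each $\cC_x$ and put
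\begin{equation}
\kappa:=\sup\{\aleph_0,\ |Mor(\X)|,\ \dim\cC_x: x\in Ob(\X)\}.
\end{equation}
For a family of vector spaces $\cM=\{\cM_x\}_{x\in Ob(\X)}$, we write $el(\cM)$ for the disjoint union of the $\cM_x$. We put $|\cM|:=|el(\cM)|$ and $\dim\cM:=\sum_x\dim\cM_x$.

\begin{lem}\label{orbit}
Let $\cM$ be a family of vector spaces, and let $T$ be a set of at most $\kappa$ linear maps between its members. Then any $S\subseteq el(\cM)$ with $|S|\leq\kappa$ lies in a family of subspaces $\cN_x\subseteq\cM_x$ such that $\dim\cN\leq\kappa$ and $t(\cN_x)\subseteq\cN_y$ for every $t:\cM_x\lra\cM_y$ in $T$.
\end{lem}

\begin{proof}
There are at most $\kappa$ well defined expressions $t_n\cdots t_1(s)$ with $n\geq0$, $t_i\in T$ and $s\in S$. Let $\cN_x$ be the span of those that lie in $\cM_x$.
\end{proof}

\subsection{Cartesian cis-comodules}

We write $\mathbf M^C$ for the category of right comodules over a coalgebra $C$. Its kernels and colimits are those of the underlying vector spaces. An arrow $\alpha\in\X(x,y)$ gives the corestriction functor $\alpha^*:\mathbf M^{\cC_x}\lra\mathbf M^{\cC_y}$, which does not change underlying spaces. Its right adjoint is $\alpha_*P=P\square_{\cC_y}\cC_x$, the equalizer of the two maps $P\otimes\cC_x\rightrightarrows P\otimes\cC_y\otimes\cC_x$ given by the coactions. This description shows that $\alpha_*$ preserves direct sums. The representation $\cC$ is \emph{left coflat} if every $\alpha_*$ is exact.

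\begin{defn}[\cite{BBR}]
A cis-comodule $\cM$ over $\cC$ is a family of comodules $(\cM_x,\rho_x)\in\mathbf M^{\cC_x}$ with morphisms $\cM^\alpha:\alpha^*\cM_x\lra\cM_y$ for $\alpha\in\X(x,y)$, such that $\cM^{id}=id$ and $\cM^{\beta\alpha}=\cM^\beta\circ\cM^\alpha$ as linear maps. It is cartesian if each adjoint morphism
\[
\cM_\alpha=(\cM^\alpha\otimes id)\circ\rho_x:\cM_x\lra\cM_y\square_{\cC_y}\cC_x
\]
is bijective. Morphisms are families of comodule maps commuting with the structure maps. We denote the category of cis-comodules by $Com^{cs}$-$\cC$, and the full subcategory of cartesian ones by $Com^{cs}_c$-$\cC$.
\end{defn}

The next result is the heart of the proof. It needs no hypothesis on $\cC$.

\begin{thm}\label{cis}
Let $\cM$ be a cartesian cis-comodule. Then any $S\subseteq el(\cM)$ with $|S|\leq\kappa$ lies in a cartesian subobject $\cN\subseteq\cM$ with $\dim\cN\leq\kappa$.
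\end{thm}

\begin{proof}
For each $\alpha\in\X(x,y)$, choose a linear left inverse $r_\alpha$ of the injection $\cM_\alpha:\cM_x\lra\cM_y\otimes\cC_x$. For $b\in B_x$, define linear maps $p_{\alpha,b}:\cM_x\lra\cM_y$ and $q_{\alpha,b}:\cM_y\lra\cM_x$ by
\[
\cM_\alpha(m)=\sum_{b\in B_x}p_{\alpha,b}(m)\otimes b,\qquad q_{\alpha,b}(n)=r_\alpha(n\otimes b).
\]
There are at most $\kappa$ of these maps. By Lemma \ref{orbit}, $S$ lies in a family of subspaces $\cN$ with $\dim\cN\leq\kappa$ and
\begin{equation}\label{stable}
\cM_\alpha(\cN_x)\subseteq\cN_y\otimes\cC_x,\qquad r_\alpha(\cN_y\otimes\cC_x)\subseteq\cN_x\qquad\text{for all }\alpha\in\X(x,y).
\end{equation}
We have $\rho_x=\cM_{id_x}$ and $\cM^\alpha=(id\otimes\epsilon)\circ\cM_\alpha$, where $\epsilon$ is the counit. So the first inclusion in \eqref{stable} shows that $\cN$ is a subobject of $\cM$ in $Com^{cs}$-$\cC$. The map $\cN_\alpha$ is a restriction of $\cM_\alpha$, and hence injective. Let $u\in\cN_y\square_{\cC_y}\cC_x\subseteq\cM_y\square_{\cC_y}\cC_x$. As $\cM$ is cartesian, $u=\cM_\alpha(m)$ for some $m\in\cM_x$. The second inclusion in \eqref{stable} gives $m=r_\alpha(u)\in\cN_x$. Hence $\cN_\alpha$ is also surjective.
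\end{proof}

\begin{Thm}\label{main}
Let $\X$ be a small category and let $\cC:\X\lra Coalg$ be left coflat. Then $Com^{cs}_c$-$\cC$ is a Grothendieck category, in which every object is the filtered union of its cartesian subobjects of dimension at most $\kappa$. The inclusion $Com^{cs}_c\text{-}\cC\hookrightarrow Com^{cs}\text{-}\cC$ has a right adjoint.
\end{Thm}

\begin{proof}
Kernels, cokernels and direct sums of cis-comodules are formed at each $x$ on the underlying vector spaces. Thus $Com^{cs}$-$\cC$ is a cocomplete abelian category with exact filtered colimits. For $\alpha\in\X(x,y)$, the maps $\cM_\alpha$ form a natural transformation between the functors $\cM\mapsto\cM_x$ and $\cM\mapsto\alpha_*\cM_y$. Both functors are exact and preserve direct sums, so cartesian objects are closed under kernels, cokernels and direct sums. Hence $Com^{cs}_c$-$\cC$ is also cocomplete and abelian with exact filtered colimits, and its inclusion preserves colimits.

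By Proposition \ref{cis}, a cartesian object is the union of its cartesian subobjects of dimension at most $\kappa$. The union is filtered, since we may take $S$ to contain bases of any two of them. The cartesian objects of dimension at most $\kappa$ form a set up to isomorphism, and this is therefore a set of generators. Finally, every colimit preserving functor defined on a Grothendieck category has a right adjoint \cite[Proposition 8.3.27]{KS}.
\end{proof}

If $\dim\cN\leq\kappa$, then $|\cN|\leq\max\{\kappa,|K|\}\leq\kappa'$. Theorem \ref{main} thus contains Theorems 4.8 and 4.9 of \cite{BBR}, together with the cardinality bound of \cite[Lemma 4.7]{BBR}.

\begin{rem}
Neither $\dim\cC_x$ nor $|Mor(\X)|$ can be omitted from $\kappa$. If $\X=\{x\lra y\}$ and $\cC_y=K$, a nonzero cartesian object has $\cM_x\cong\cM_y\otimes\cC_x$, of dimension at least $\dim\cC_x$. If $\X$ is a group $G$ and $\cC$ is constant with value $K$, the cartesian objects are the representations of $G$, and $1\in K[G]$ lies in no proper subobject.
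\end{rem}

\subsection{Cartesian trans-comodules}

In this subsection, we assume that $\cC$ is \emph{quasi-finite} and \emph{$\Sigma$-injective}. The first condition says that for each $\alpha\in\X(x,y)$, the right $\cC_y$-comodule $\cC_x$ is quasi-finite. It ensures that $\alpha^*$ has a left adjoint $\alpha^!$, the cohom functor (see \cite{Tak}, \cite[\S 12]{BW}). The second says that all direct sums of copies of $\cC_x$ are injective in $\mathbf M^{\cC_y}$. It makes $\alpha^!$ exact, because
\[
Hom_K(\alpha^!P,K)\cong\mathbf M^{\cC_x}(\alpha^!P,\cC_x)\cong\mathbf M^{\cC_y}(P,\alpha^*\cC_x)
\]
is then an exact functor of $P$.

\begin{defn}[\cite{BBR}]\label{deftr}
A trans-comodule $\cM$ over $\cC$ is a family of comodules $(\cM_x,\rho_x)\in\mathbf M^{\cC_x}$ with morphisms ${}_\alpha\cM:\cM_y\lra\alpha^*\cM_x$ for $\alpha\in\X(x,y)$, such that ${}_{id}\cM=id$ and ${}_{\beta\alpha}\cM={}_\alpha\cM\circ{}_\beta\cM$ as linear maps. It is cartesian if each adjoint morphism ${}^\alpha\cM:\alpha^!\cM_y\lra\cM_x$ is bijective. The resulting categories are denoted by $Com^{tr}$-$\cC$ and $Com^{tr}_c$-$\cC$.
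\end{defn}

For a subspace $W\subseteq\cM_x$, let $\langle W\rangle$ be the smallest $\cC_x$-subcomodule containing it. Define linear operators $e_b$ on $\cM_x$ by $\rho_x(m)=\sum_{b\in B_x}e_b(m)\otimes b$. Then
\begin{equation}\label{span}
\langle W\rangle=\sum_{b\in B_x}e_b(W).
\end{equation}
Indeed, the right side contains $W$ by the counit axiom, is a subcomodule by coassociativity, and lies in every subcomodule containing $W$.

\begin{lem}\label{crit}
A subobject $\cN$ of a cartesian trans-comodule $\cM$ is cartesian if and only if $\cN_x=\langle{}_\alpha\cM(\cN_y)\rangle$ for every $\alpha\in\X(x,y)$.
\end{lem}

\begin{proof}
The composite of ${}^\alpha\cN$ with $\cN_x\hookrightarrow\cM_x$ equals $\alpha^!\cN_y\lra\alpha^!\cM_y\cong\cM_x$. Since $\alpha^!$ is exact, ${}^\alpha\cN$ is injective. By adjunction, ${}^\alpha\cN$ factors through a subobject $Q\subseteq\cN_x$ if and only if ${}_\alpha\cM(\cN_y)\subseteq Q$. Its image is therefore $\langle{}_\alpha\cM(\cN_y)\rangle$.
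\end{proof}

\begin{thm}\label{trans}
Let $\cM$ be a cartesian trans-comodule. Then any $S\subseteq el(\cM)$ with $|S|\leq\kappa$ lies in a cartesian subobject $\cN\subseteq\cM$ with $\dim\cN\leq\kappa$.
\end{thm}

\begin{proof}
Let $\alpha\in\X(x,y)$. By \eqref{span} and Lemma \ref{crit} applied to $\cM$ itself, the linear map
\[
\bigoplus_{b\in B_x}\cM_y\lra\cM_x,\qquad (n_b)\mapsto\sum_b e_b({}_\alpha\cM(n_b))
\]
is surjective. Choose a linear section, with components $s_{\alpha,b}:\cM_x\lra\cM_y$. Apply Lemma \ref{orbit} to $S$ and all the maps $e_b$, ${}_\alpha\cM$ and $s_{\alpha,b}$. The resulting family $\cN$ is a subobject, being stable under the maps $e_b$ and ${}_\alpha\cM$. For $m\in\cN_x$ we have
\[
m=\sum_b e_b\big({}_\alpha\cM(s_{\alpha,b}(m))\big)\in\langle{}_\alpha\cM(\cN_y)\rangle,
\]
so $\cN$ is cartesian by Lemma \ref{crit}.
\end{proof}

\begin{Thm}\label{maintr}
Let $\X$ be a small category and let $\cC:\X\lra Coalg$ be quasi-finite and $\Sigma$-injective. Then $Com^{tr}_c$-$\cC$ is a Grothendieck category, in which every object is the filtered union of its cartesian subobjects of dimension at most $\kappa$. The inclusion $Com^{tr}_c\text{-}\cC\hookrightarrow Com^{tr}\text{-}\cC$ has a right adjoint.
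\end{Thm}

\begin{proof}
Each $\alpha^!$ is exact and, being a left adjoint, preserves direct sums. So the proof of Theorem \ref{main} applies, with ${}^\alpha\cM:\alpha^!\cM_y\lra\cM_x$ in place of $\cM_\alpha$ and Proposition \ref{trans} in place of Proposition \ref{cis}.
\end{proof}

This contains Theorems 4.18 and 4.19 of \cite{BBR}. The cardinals $2^{|\cC_x|}$ and $|\cC_x^*|$, which enter the bound used there, are not needed.

\section{Cartesian trans-contramodules over coalgebra representations}

We first recall the basic facts on contramodules (see \cite{Pcon}). A right contramodule over a coalgebra $C$ is a module $(P,\pi:Hom_K(C,P)\lra P)$ over the monad $Hom_K(C,-)$ on vector spaces. Contramodules form a cocomplete abelian category, whose kernels and cokernels are those of the underlying spaces. The free contramodule on a space $W$ is $Hom_K(C,W)$. Consequently, the smallest subcontramodule of $P$ containing a subspace $W$ is
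\begin{equation}\label{cspan}
\langle W\rangle=\pi(Hom_K(C,W)).
\end{equation}

For a coalgebra map $\alpha:C\lra D$, the contrarestriction $\alpha_\bullet$ from $C$-contramodules to $D$-contramodules does not change underlying spaces. Its left adjoint is $\alpha^\bullet P=Cohom_D(C,P)$ (see \cite[\S 4.8]{Pmem}). Here, for a right $D$-comodule $E$, the space $Cohom_D(E,P)$ is the coequalizer of the two maps $Hom_K(E\otimes D,P)\rightrightarrows Hom_K(E,P)$ induced by the coaction and by $\pi$.

In this section, we assume that $\cC$ is \emph{right coflat}, which means that $\cC_x$ is a coflat right $\cC_y$-comodule for every $\alpha\in\X(x,y)$. Then every $\alpha^\bullet$ is exact. Indeed, over a field a coflat $D$-comodule is injective (see \cite[\S 3.1]{Pcon}), hence a direct summand of a cofree comodule $V\otimes D$, and $Cohom_D(V\otimes D,P)\cong Hom_K(V,P)$ is exact in $P$.

\begin{defn}[\cite{BBR}]
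Trans-contramodules over $\cC$, and cartesian ones, are defined as in Definition \ref{deftr}, with right $\cC_x$-contramodules $(\cM_x,\pi_x)$ in place of comodules and $(\alpha^\bullet,\alpha_\bullet)$ in place of $(\alpha^!,\alpha^*)$. The resulting categories are denoted by $Cont^{tr}$-$\cC$ and $Cont^{tr}_c$-$\cC$.
\end{defn}

The proof of Lemma \ref{crit} uses only that $\alpha^!$ is an exact left adjoint of a functor that does not change underlying spaces. That lemma therefore holds for trans-contramodules as well. We put
\[
\nu:=\max\{\kappa,|K|\},\qquad\mu:=\sup\{\aleph_0,\ \dim\cC_x: x\in Ob(\X)\}.
\]

\begin{thm}\label{cont}
Let $\cM$ be a cartesian trans-contramodule. Then any $S\subseteq el(\cM)$ with $|S|\leq\kappa$ lies in a cartesian subobject $\cN\subseteq\cM$ such that each $\cN_x$ is generated by at most $\kappa$ elements and $|\cN|\leq\nu^\mu$.
\end{thm}

\begin{proof}
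Let $\alpha\in\X(x,y)$. The linear map
\[
Hom_K(\cC_x,\cM_y)\lra\cM_x,\qquad f\mapsto\pi_x({}_\alpha\cM\circ f)
\]
has image $\langle{}_\alpha\cM(\cM_y)\rangle$ by \eqref{cspan}, so it is surjective by Lemma \ref{crit}. Choose a linear section $s_\alpha$. Apply Lemma \ref{orbit} to $S$, the maps ${}_\alpha\cM$, and the maps $m\mapsto s_\alpha(m)(b)$ for $b\in B_x$. Then $S$ lies in a family of subspaces $W_x\subseteq\cM_x$, of dimension at most $\kappa$, with
\begin{equation}\label{cstable}
{}_\alpha\cM(W_y)\subseteq W_x,\qquad s_\alpha(W_x)\subseteq Hom_K(\cC_x,W_y)\qquad\text{for all }\alpha\in\X(x,y).
\end{equation}
Put $\cN_x:=\langle W_x\rangle$. The preimage of $\cN_x$ under ${}_\alpha\cM$ is a subcontramodule of $\cM_y$. By the first inclusion in \eqref{cstable} it contains $W_y$, and hence $\cN_y$. Thus $\cN$ is a subobject of $\cM$. For $w\in W_x$, the second inclusion gives
\[
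w=\pi_x({}_\alpha\cM\circ s_\alpha(w))\in\langle{}_\alpha\cM(\cN_y)\rangle.
\]
Hence $\cN_x=\langle{}_\alpha\cM(\cN_y)\rangle$, and $\cN$ is cartesian by Lemma \ref{crit}. Finally, $|W_x|\leq\nu$, so $|\cN_x|\leq\nu^\mu$ by \eqref{cspan}. As $\X$ has at most $\kappa$ objects, $|\cN|\leq\nu^\mu$.
\end{proof}

\begin{Thm}\label{maincont}
Let $\X$ be a small category and let $\cC:\X\lra Coalg$ be right coflat. Then $Cont^{tr}_c$-$\cC$ is a cocomplete abelian category. Its objects of cardinality at most $\nu^\mu$ form, up to isomorphism, a set of generators.
\end{Thm}

\begin{proof}
Each $\alpha^\bullet$ is exact and preserves direct sums. So kernels, cokernels and direct sums in $Cont^{tr}$-$\cC$ are formed at each $x$ in the category of $\cC_x$-contramodules, and they preserve cartesian objects. This proves the first assertion. A nonzero morphism $\cM\lra\cM'$ in $Cont^{tr}_c$-$\cC$ is nonzero on some element. By Proposition \ref{cont}, it is then nonzero on a cartesian subobject of cardinality at most $\nu^\mu$. This proves the second.
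\end{proof}

This contains Theorem 6.11 of \cite{BBR}. The bound used there has the same exponent $\mu$ and a base that is at least $\nu$.

\begin{rem}
Suppose that $\cM$ is not assumed to be cartesian, and omit the chosen splittings from the proofs of Propositions \ref{cis}, \ref{trans} and \ref{cont}. The remaining maps still give a subobject containing $S$, with the same bounds, and no exactness hypothesis is used. Hence $Com^{cs}$-$\cC$ and $Com^{tr}$-$\cC$ are Grothendieck categories and $Cont^{tr}$-$\cC$ has a set of generators. This recovers \cite[Theorems 2.9, 2.14, 5.7]{BBR}, the first two without semiperfectness. For these two, see also the general theorem of Di, Li, Liang and Yu \cite{DLLY} on representations over diagrams of Grothendieck categories.
\end{rem}

\end{document}
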